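\documentclass[centertags,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\P{\mathbf P}
\def\cH{\mathcal H}
\def\cJ{\mathcal J}
\def\cL{\mathcal L}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\fq{\mathbf F_{q^2}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[The natural embedding theorem]{A short proof of the natural
embedding theorem for maximal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k=\fq$, and let $\cX$ be a smooth, projective, geometrically
irreducible curve of genus $g$ over $k$. One calls $\cX$ maximal when it
has $q^2+1+2gq$ rational points. In that case, take $P_0\in\cX(k)$ and
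write $\pi:\cX\to\P^N$ for the map given by the complete linear series
$|(q+1)P_0|$. We deduce the following theorems of Korchm\'aros and Torres
from a symmetry of one divisor on $\cX\times\cX$ and one count of zeros
on $\cX$.

\begin{theorem}\label{thmA}
For maximal $\cX$, the map $\pi$ is a $k$-isomorphism onto a curve of
degree $q+1$ contained in a Hermitian variety of $\P^N$ defined over $k$.
\end{theorem}

\begin{theorem}\label{thmB}
For maximal $\cX$, there is an integer $M$, $2\le M\le N$, such that $\cX$
is $k$-isomorphic to a curve of degree $q+1$ which spans $\P^M$ and is
contained in a non-degenerate Hermitian variety defined over $k$. The
group $\Aut_k(\cX)$ embeds in $PGU(M+1,q^2)$.
\end{theorem}

\begin{theorem}\label{thmC}
Suppose that $\cX$ is $k$-birational to a curve $\cY$ of degree $q+1$
which spans $\P^M$ and is contained in a non-degenerate Hermitian variety
defined over $k$. Then $\cX$ is maximal and $k$-isomorphic to $\cY$.
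\end{theorem}
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $K$ be an algebraic closure of $k=\fq$, and let $\cX$ be a smooth,
projective, geometrically irreducible curve of genus $g$ over $k$. Points,
divisors and functions are taken over $K$ unless otherwise stated. We write
$\Phi:\cX\to\cX$ for the Frobenius morphism relative to $k$, so that
$f\circ\Phi=f^{q^2}$ for $f\in k(\cX)$.

Maximality can be read off from the endomorphism $\Phi_\cJ$ that $\Phi$
induces on the Jacobian $\cJ$. By Weil's theorem,
$\#\cX(k)=q^2+1-\sum\omega_i$, where the $2g$ eigenvalues $\omega_i$ of
$\Phi_\cJ$ on the rational Tate module have absolute value $q$. The action
of $\Phi_\cJ$ on this module is semisimple, and that of
$\mathrm{End}(\cJ)$ is faithful; see \cite[Sections 19, 21]{Mu} and
\cite{Ta}. Therefore $\cX$ is maximal exactly when $\Phi_\cJ=-q$. The
classes of the divisors $P-Q$ generate $\cJ(K)$, so this says that
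\begin{equation}\label{eq1.1}
\cX\text{ is maximal}\iff qP+\Phi(P)\sim qQ+\Phi(Q)\quad
\text{for all }P,Q\in\cX .
\end{equation}
Taking $Q=P_0\in\cX(k)$ on a maximal curve gives the Fundamental
Equivalence of Fuhrmann, Garcia and Torres \cite[Corollary 1.2]{FGT}, which
for rational $P$ goes back to R\"uck and Stichtenoth \cite[Lemma 1]{RS}:
\begin{equation}\label{eq1.2}
qP+\Phi(P)\sim(q+1)P_0\qquad\text{for all }P\in\cX .
\end{equation}

Korchm\'aros and Torres \cite{KT} proved Theorems \ref{thmA}--\ref{thmC}
from this same starting point. A textbook account is
\cite[Chapter 10]{HKT}, and recent applications are \cite{MW} and
\cite{Taf}. Their argument first shows that $\pi$ is an embedding, using
St\"ohr--Voloch orders \cite{SV}, a theorem of Garcia and Voloch on
Wronskians \cite{GV}, and the criterion \cite[Proposition 1.9]{FGT}. The
Hermitian equation then comes from a study of the strict dual curve, which
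draws on a result of Kaji \cite{Ka}. For the converse, they compare the
ramification divisors of $\cY$ and of a suitably chosen birational
projection.

Here the Hermitian equation is found first, and the embedding is a
consequence of it. Let $\Delta$ and $\Gamma$ be the diagonal and the graph
of $\Phi$ in $\cX\times\cX$. Pulling back by $(x,y)\mapsto(y,\Phi(x))$
multiplies $q\Delta+\Gamma$ by $q$. On a maximal curve, this forces the
equation of $q\Delta+\Gamma$ to be a Hermitian form (Section \ref{s3}). On
any curve, a Hermitian relation in a linear series of degree $q+1$ gives
both an embedding and the right-hand side of (\ref{eq1.1}), by a single
count of zeros (Section \ref{s2}). That count therefore also proves the
converse (Section \ref{s4}). No order sequences, Wronskians or dual curves
are needed, and no value of $q$ or $g$ is treated separately. The examples
and the Appendix are not used in the proofs.

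Several ingredients have earlier sources. The use of $\Delta$ and $\Gamma$
to study rational points is Weil's. The fact that the tangent hyperplanes
of the Hermitian variety cut out the divisors $qP+\Phi(P)$ is
\cite[Lemma 4.2]{KT}; see also \cite[Lemma 10.26]{HKT}, and
\cite[Section 2.1]{MW} for a brief version at non-rational points. Lemma
\ref{lemma2.1} reproves this fact and sharpens the count so that it yields
the embedding as well. I have not found the argument of Section \ref{s3} in
the literature.

Besides (\ref{eq1.1}), we use the following general facts.
\begin{enumerate}
\item[(S)] \emph{Seesaw principle} \cite[Section 5, Corollary 6]{Mu}. A
divisor on $\cX\times\cX$ is principal if its class restricts trivially to
every curve $\{P\}\times\cX$ and to one curve $\cX\times\{P_0\}$.
\item[(H)] \emph{Normal form} \cite{BC}. A non-zero Hermitian form
$\sum c_{ij}X_i^qY_j$, with $c_{ji}=c_{ij}^q\in k$, becomes
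$\sum_{i=0}^MX_i^qY_i$ after a $k$-linear change of coordinates. Here $M+1$
is its rank. The associated Hermitian variety is $\sum c_{ij}X_i^qX_j=0$;
it is non-degenerate when $(c_{ij})$ is invertible.
\item[(L)] \emph{Linear algebra.} Let $u_0,\dots,u_m\in K(\cX)$ be linearly
independent over $K$. Then so are $u_0^q,\dots,u_m^q$, and so are the
products $u_i(x)^qu_j(y)$ on $\cX\times\cX$. The vectors
$(u_0(Q),\dots,u_m(Q))$ span $K^{m+1}$ as $Q$ ranges outside any finite set
containing the poles.
\end{enumerate}

\section{Hermitian relations and projective embeddings}\label{s2}

Maximality is not assumed in this section. Let $E$ be a divisor of degree
$q+1$ on $\cX$. Let $f_0,\dots,f_n\in\cL(E)\cap k(\cX)$ be linearly
independent, and suppose that, for some $M$ with $0\le M\le n$,
\begin{equation}\label{eq2.1}
f_0^{q+1}+\dots+f_M^{q+1}=0 .
\end{equation}
Consider the $k$-morphisms $\varphi=(f_0:\dots:f_M)$ and
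$\psi=(f_0:\dots:f_n)$. All sums in this section run over $0\le i\le M$.

\begin{lemma}\label{lemma2.1}
Let $P\in\cX$ and $\varphi(P)=(a_0:\dots:a_M)$. Then
\begin{enumerate}
\item[\rm(1)] $E+\dv\bigl(\sum a_i^qf_i\bigr)=qP+\Phi(P)$;
\item[\rm(2)] the differential of $\varphi$ at $P$ is non-zero;
\item[\rm(3)] for some $j\le M$, the support of $E+\dv(f_j)$ does not
contain $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Among $f_0,\dots,f_M$, choose $f_j$ of least valuation at $P$. Replacing
every $f_i$ by $f_i/f_j$ and $E$ by $E+\dv(f_j)$ does not affect the
assertions. Now $f_j=1$, the divisor $E$ is effective, and $f_0,\dots,f_M$
are regular at $P$, so we may take $a_i=f_i(P)$. These functions are
defined over $k$. Hence they are also regular at $\Phi(P)$, with values
$a_i^{q^2}$.

The function $\ell:=\sum a_i^qf_i$ is a non-zero element of $\cL(E)$. By
(\ref{eq2.1}) we have $\ell(P)=\sum a_i^{q+1}=0$ and
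$\ell(\Phi(P))=\bigl(\sum a_i^{q+1}\bigr)^q=0$. Multiplying out and using
the same relations, we get
\begin{equation}\label{eq2.2}
\ell+\ell^q=-\sum(f_i-a_i)^q\,(f_i-a_i^{q^2}) .
\end{equation}
Put $e:=\min_{i\le M}v_P(f_i-a_i)\ge1$. Since $\ell(P)=0$, we have
$v_P(\ell)=v_P(\ell+\ell^q)$, so (\ref{eq2.2}) gives $v_P(\ell)\ge qe$. If
$\Phi(P)=P$, then $a_i^{q^2}=a_i$ and (\ref{eq2.2}) gives
$v_P(\ell)\ge qe+1$. Thus, whether or not $P$ is rational, the divisors of
zeros and of poles of $\ell$ satisfy
$$
(\ell)_0\ge qeP+\Phi(P),\qquad (\ell)_\infty\le E .
$$
They have the same degree, and $\deg E=q+1$. Hence $e=1$, which is (2), and
both inequalities are equalities, which gives (1). Finally, the zero $P$ of
$\ell$ is not in the support of $(\ell)_\infty=E$, which is (3).
\end{proof}

\begin{theorem}\label{thm2.2}
Both $\varphi$ and $\psi$ are $k$-isomorphisms onto curves of degree $q+1$,
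and $M\ge2$.
\end{theorem}

\begin{proof}
A morphism from $\cX$ to a projective space is a closed embedding if it is
injective and its differential is nowhere zero
\cite[Proposition II.7.3]{Ha}. By Lemma \ref{lemma2.1}(1), the point
$\varphi(P)$ determines the divisor $qP+\Phi(P)$, whose only multiple point
is $P$. So $\varphi$ is injective, and by (2) it is a closed embedding.

By (3), the subseries of $|E|$ defining $\varphi$ and $\psi$ have no base
points, and $\psi(\cX)$ avoids the subspace $X_0=\dots=X_M=0$. Since
$\varphi$ is $\psi$ followed by the projection from this subspace, $\psi$
too is injective with nowhere zero differential. Both images have degree
$\deg E=q+1$. Lastly, for $M\le1$ the equation $\sum X_i^{q+1}=0$ defines a
finite set, which cannot contain $\varphi(\cX)$.
\end{proof}

\section{On the Hermitian form of a maximal curve}\label{s3}

Now let $\cX$ be maximal. Fix $P_0\in\cX(k)$, and put $D:=(q+1)P_0$, so that
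$\dim\cL(D)=N+1$. We write $(x,y)$ for a point of $\cX\times\cX$. Then
$\Delta$ is the curve $y=x$, and $\Gamma$ is the curve $y=\Phi(x)$.

\begin{lemma}\label{lemma3.1}
There is a non-zero rational function $h$ on $\cX\times\cX$ with
\begin{gather}
\dv(h)=q\Delta+\Gamma-q(D\times\cX)-\cX\times D ,\label{eq3.1}\\
h(y,\Phi(x))=h(x,y)^q .\label{eq3.2}
\end{gather}
\end{lemma}

\begin{proof}
Let $Z$ be the right-hand side of (\ref{eq3.1}). On $\{P\}\times\cX$, its
class restricts to that of $qP+\Phi(P)-D$, which is trivial by
(\ref{eq1.2}). On $\cX\times\{P_0\}$, it restricts to the class of
$qP_0+\Phi^*P_0-qD$, which is zero because $\Phi^*P_0=q^2P_0$. By (S),
$Z=\dv(h)$ for some $h$.

Consider the finite surjective morphism $\tau(x,y):=(y,\Phi(x))$. The
inverse image scheme of $\Delta$ is the graph of $\Phi$, so
$\tau^*\Delta=\Gamma$. Also, $\tau^2=\Phi\times\Phi$ raises $k$-rational
local equations of $\Delta$ to the power $q^2$, so
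$\tau^*\Gamma=(\tau^2)^*\Delta=q^2\Delta$. Together with $\Phi^*D=q^2D$,
this gives
$$
\tau^*Z=q\Gamma+q^2\Delta-q(\cX\times D)-q^2(D\times\cX)=qZ .
$$
Hence $h\circ\tau=c\,h^q$ with $c\in K^*$. Replacing $h$ by $\mu h$, where
$\mu^{q-1}=c$, we obtain (\ref{eq3.2}).
\end{proof}

\begin{lemma}\label{lemma3.2}
There are a basis $f_0,\dots,f_N\in k(\cX)$ of $\cL(D)$ and an integer $M$,
$0\le M\le N$, such that
\begin{equation}\label{eq3.3}
h(x,y)=\sum_{i=0}^Mf_i(x)^qf_i(y) .
\end{equation}
\end{lemma}

\begin{proof}
As $D$ is defined over $k$, the space $\cL(D)$ has a basis
$f_0,\dots,f_N$ in $k(\cX)$. By (\ref{eq3.1}) and the K\"unneth formula for
global sections, $h\in\cL(qD)\otimes\cL(D)$. So
$h(x,y)=\sum_jb_j(x)f_j(y)$ with $b_j\in\cL(qD)$. Setting $y=Q\ne P_0$ in
(\ref{eq3.2}) and taking $q$-th roots, we find
$$
\sum_jb_j(Q)^{1/q}f_j(x)^q=\sum_jf_j(Q)\,b_j(x) .
$$
By (L), the vectors $(f_j(Q))_j$ span $K^{N+1}$. Therefore each $b_j$ is a
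linear combination of $f_0^q,\dots,f_N^q$, that is,
$$
h(x,y)=\sum_{i,j}c_{ij}f_i(x)^qf_j(y),\qquad c_{ij}\in K .
$$
The $q$-th root of (\ref{eq3.2}) now reads
$$
\sum_{i,j}c_{ji}^{1/q}f_i(x)^qf_j(y)=\sum_{i,j}c_{ij}f_i(x)^qf_j(y) .
$$
By (L), $c_{ji}=c_{ij}^q$. Applying this twice gives $c_{ij}^{q^2}=c_{ij}$.
So $(c_{ij})$ is a non-zero Hermitian matrix over $k$, and (H) provides the
required basis.
\end{proof}

\begin{theorem}\label{thm3.3}
We have $M\ge2$. The maps $\pi=(f_0:\dots:f_N)$ and
$\varphi=(f_0:\dots:f_M)$ are $k$-isomorphisms onto curves of degree $q+1$,
and $X_0^{q+1}+\dots+X_M^{q+1}$ vanishes on both images.
\end{theorem}

\begin{proof}
By (\ref{eq3.1}), $h$ vanishes on $\Delta$. Hence (\ref{eq3.3}) gives
(\ref{eq2.1}), and Theorem \ref{thm2.2} applies with $E=D$ and $n=N$.
\end{proof}

The Hermitian variety with this equation in $\P^M$ is non-degenerate, and
$\varphi(\cX)$ spans $\P^M$ because the $f_i$ are linearly independent.
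Theorem \ref{thmA} and the first assertion of Theorem \ref{thmB} are thus
proved. For the second assertion, let $A^{(q)}$ denote the matrix obtained
by raising the entries of $A$ to the power $q$. The group $PGU(M+1,q^2)$
consists of the projectivities given by matrices $A$ over $k$ with
$(A^{(q)})^TA=I$.

\begin{theorem}\label{thm3.4}
Restriction to $\varphi(\cX)$ is an isomorphism from the stabilizer of
$\varphi(\cX)$ in $PGU(M+1,q^2)$ onto $\Aut_k(\cX)$.
\end{theorem}

\begin{proof}
If a projectivity fixes the irreducible curve $\varphi(\cX)$ pointwise,
then the curve lies in one of its eigenspaces. That eigenspace must be all
of $\P^M$, so restriction is injective.

Let $\sigma\in\Aut_k(\cX)$. The point $\sigma^{-1}(P_0)$ is rational, so
(\ref{eq1.2}) gives $w\in K(\cX)$ with $\dv(w)=\sigma^*D-D$. Since $\sigma$
commutes with $\Phi$, the map $\sigma\times\sigma$ preserves $\Delta$ and
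$\Gamma$. Hence $w(x)^qw(y)h(\sigma x,\sigma y)$ has the same divisor as
$h$, and after scaling $w$ it equals $h$. With $u_i:=w\cdot(f_i\circ\sigma)$,
this means that
$$
\sum_{i=0}^Mu_i(x)^qu_i(y)=\sum_{i=0}^Mf_i(x)^qf_i(y) .
$$
Specialize $x$ and apply (L) to $u_0^q,\dots,u_M^q$. This shows that
$u_i=\sum_{j=0}^MA_{ij}f_j$ for a square matrix $A$ over $K$. Substituting
back gives $(A^{(q)})^TA=I$. Raising entries to the power $q$ and
transposing, we also get $(A^{(q)})^TA^{(q^2)}=I$. Thus $A^{(q^2)}=A$, so
$A$ is a unitary matrix over $k$. By construction
$A\circ\varphi=\varphi\circ\sigma$, and restriction is surjective.
\end{proof}

\begin{remark}\label{rem3.5}
By Lemma \ref{lemma2.1}(1) and (L), the divisors $qP+\Phi(P)$ span the
linear series of $\varphi$. Hence $M$ is the same integer as in \cite{KT}.
\end{remark}

\section{Curves of degree $q+1$ on a Hermitian variety}\label{s4}

We drop the assumption that $\cX$ is maximal. Theorem \ref{thmC} is a
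special case of the following statement, in which the Hermitian variety may
be degenerate and the curve need not span the ambient space.

\begin{theorem}\label{thm4.1}
Let $\psi:\cX\to\P^n$ be a $k$-morphism which is birational onto a curve
$\cY$ of degree $q+1$. Suppose that a Hermitian variety $\cH$ defined over
$k$ contains $\cY$ but not the linear span of $\cY$. Then $\cX$ is maximal,
and $\psi$ is a $k$-isomorphism onto $\cY$.
\end{theorem}

\begin{proof}
The span of $\cY$ is defined over $k$, and the form of $\cH$ restricts to a
non-zero Hermitian form on it. We may therefore assume that $\cY$ spans
$\P^n$ and, by (H), that $\cH$ is $X_0^{q+1}+\dots+X_M^{q+1}=0$. Then
$\psi=(f_0:\dots:f_n)$ with linearly independent $f_i\in k(\cX)$ satisfying
(\ref{eq2.1}). They lie in $\cL(E)$ for $E:=-\min_i\dv(f_i)$, and
$\deg E=\deg\cY=q+1$ because $\psi$ is birational.

We are now in the situation of Section \ref{s2}. By Theorem \ref{thm2.2},
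$\psi$ is a $k$-isomorphism onto $\cY$. By Lemma \ref{lemma2.1}(1),
$qP+\Phi(P)\sim E$ for every $P$, so $\cX$ is maximal by (\ref{eq1.1}).
\end{proof}

\section{Examples}\label{s5}

The first two examples exhibit $h$, with $P_0$ the point at infinity. The
third explains the spanning hypothesis in Theorem \ref{thmC}.

\begin{example}
On the Hermitian curve $v^q+v=u^{q+1}$, one has $M=N=2$ and
$$
h(x,y)=v(x)^q+v(y)-u(x)^qu(y) .
$$
\end{example}

\begin{example}
On the projective line,
$$
h(x,y)=(y-x)^q(y-x^{q^2})=y^{q+1}-x^qy-(x^q)^qy^q+(x^{q+1})^q .
$$
This is a Hermitian form of rank four in the functions $1,t,t^q,t^{q+1}$.
So $M=3$, while $N=q+1$.
\end{example}

\begin{example}
Choose $c\in k$ with $c^{q+1}=-1$. The plane $X_{i+3}=cX_i$, $i=0,1,2$, is
contained in the non-degenerate Hermitian variety
$\sum_{i=0}^5X_i^{q+1}=0$. In this plane lies the singular irreducible
curve $X_0^qX_2=X_1^{q+1}$, of degree $q+1$. Hence Theorem \ref{thmC} needs
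some condition on the span of $\cY$. In \cite{KT}, the requirement that
$\cY$ span $\P^M$ is not written in the abstract, but it is imposed at the
beginning of Section 4.
\end{example}

\section{Appendix}\label{s6}

The appeal to the Jacobian at the end of the proof of Theorem \ref{thm4.1}
can be replaced by a direct count of points. Keep the notation of Section
\ref{s2}. For $f=(f_0,\dots,f_M)$ and a separating variable $t$, put
$$
W(f,t):=\sum f_i\,(df_i/dt)^q .
$$
This function occurs in \cite[Section 4]{KT} as a factor of a Wronskian. By
(\ref{eq2.1}), we have $W(uf,s)=u^{q+1}(dt/ds)^q\,W(f,t)$ for every
$u\in K(\cX)^*$ and every separating variable $s$.

Given $P$, normalize $f$ and $E$ as in the proof of Lemma \ref{lemma2.1},
and let $t$ be a local parameter at $P$. Then
$$
\ell=-\sum(f_i-a_i)^qf_i\equiv-t^q\,W(f,t)\pmod{t^{2q}} .
$$
By Lemma \ref{lemma2.1}(1), $v_P(\ell)$ is $q+1$ if $P$ is rational and $q$
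otherwise. Both values are less than $2q$. So $W(f,t)$ is non-zero, and its
valuation at $P$ is $1$ in the first case and $0$ in the second.

By the transformation rule, the divisor
$\dv W(f,t)+(q+1)E+q\dv(dt)$ depends neither on $t$ nor on the
normalization of $(f,E)$. It therefore equals $\sum_{P\in\cX(k)}P$. Taking
degrees gives
$$
\#\cX(k)=(q+1)^2+q(2g-2)=q^2+1+2gq .
$$

\begin{thebibliography}{99}

\bibitem{BC} R.C. Bose and I.M. Chakravarti, \emph{Hermitian varieties in a
finite projective space $PG(N,q^2)$}, Canad. J. Math. \textbf{18} (1966),
1161--1182.

\bibitem{FGT} R. Fuhrmann, A. Garcia and F. Torres, \emph{On maximal
curves}, J. Number Theory \textbf{67} (1997), 29--51.

\bibitem{GV} A. Garcia and J.F. Voloch, \emph{Wronskians and linear
independence in fields of prime characteristic}, Manuscripta Math.
\textbf{59} (1987), 457--469.

\bibitem{Ha} R. Hartshorne, ``Algebraic Geometry'', Springer, New York,
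1977.

\bibitem{HKT} J.W.P. Hirschfeld, G. Korchm\'aros and F. Torres, ``Algebraic
Curves over a Finite Field'', Princeton University Press, Princeton, 2008.

\bibitem{Ka} H. Kaji, \emph{Strangeness of higher order space curves},
Comm. Algebra \textbf{20} (1992), 1535--1548.

\bibitem{KT} G. Korchm\'aros and F. Torres, \emph{Embedding of a maximal
curve in a Hermitian variety}, Compositio Math. \textbf{128} (2001),
95--113; arXiv:math/9911043.

\bibitem{MW} L. Ma and Y. Wang, \emph{Maximal curves of large genus or with
many automorphisms}, preprint (2026), arXiv:2612.22937.

\bibitem{Mu} D. Mumford, ``Abelian Varieties'', Oxford University Press,
London, 1970.

\bibitem{RS} H.G. R\"uck and H. Stichtenoth, \emph{A characterization of
Hermitian function fields over finite fields}, J. Reine Angew. Math.
\textbf{457} (1994), 185--188.

\bibitem{SV} K.O. St\"ohr and J.F. Voloch, \emph{Weierstrass points and
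curves over finite fields}, Proc. London Math. Soc. \textbf{52} (1986),
1--19.

\bibitem{Taf} S. Tafazolian, \emph{A proof of the Korchm\'aros--Torres
conjecture on the genus of maximal curves}, preprint (2026),
arXiv:2612.02651.

\bibitem{Ta} J. Tate, \emph{Endomorphisms of abelian varieties over finite
fields}, Invent. Math. \textbf{2} (1966), 134--144.

\end{thebibliography}
\end{document}
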